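# Cluster solutions of arbitrary size and their stability in an ensemble of Stuart-Landau oscillators with a conserved mean-field oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cluster solutions are stable in an ensemble of $N$ Stuart-Landau oscillators whose nonlinear global coupling conserves the mean-field oscillation. The known analytical bifurcation diagram describes two equal groups that cannot split. Here, all group sizes and all perturbations are admitted. We obtain in closed form the size ratios for which modulated amplitude clusters are born stable. We also find all frequency-locked solutions at nonzero detuning, and the exact stability criterion for amplitude clusters. Stable locked solutions with three clusters occur for every $N\ge4$, but at fixed parameters only below an explicit ensemble size. Finally, a Lyapunov function shows that, in an explicit parameter range, the upper edge of the locking region is the exact threshold for global synchronization of ensembles of all sizes.

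## I. Introduction

Identical oscillators that interact through a common field often divide into a few internally synchronized groups. Such clusters occur in phase models [1], in amplitude equations [2] and in chemical experiments [3]. They can be described by one equation per group. This description requires the group sizes to be chosen in advance, and it cannot tell whether the groups hold together.

Experiments on the photoelectrodissolution of silicon have motivated a nonlinear global coupling that enforces a harmonic oscillation of the mean field [4,5]. Schmidt and Krischer [6] analyzed a Stuart-Landau ensemble with this coupling by reducing it to two groups of equal size. They obtained the bifurcation diagram of a 2:1 resonance, with amplitude clusters inside an Arnold tongue and modulated amplitude clusters below a Hopf line. Both types were later linked to chimera states [7]. Haugland and coworkers [8,9] followed the modulated clusters numerically through cascades of splittings. They reported that some size ratios emerge as stable solutions and others do not [8].

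For linear global coupling, the dependence on group size has been studied numerically [10–12] and on a center manifold [13]. Generic bifurcations with permutation symmetry are also well understood [14,15]. In particular, Dias and Rodrigues [15] expressed the stability of symmetric Hopf branches through undetermined normal form coefficients.

In this Article we treat the model of Ref. [6] for arbitrary group sizes in its full phase space. Section III gives the stable size ratios along the Hopf line. Sections IV and V classify the locked solutions without assuming proximity to a bifurcation. Section VI determines the locking region of the ensemble and proves global synchronization above it in an explicit parameter range. The locking region turns out to be larger than the tongue of Ref. [6], while much of that tongue contains no stable amplitude clusters. All decimal numbers below are evaluations of closed formulas.

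## II. The ensemble in the frame of its mean field

We consider

$$\dot W_k=W_k-b|W_k|^2W_k-a\langle W\rangle+b\langle|W|^2W\rangle ,\qquad k=1,\dots,N,\tag{1}$$

with $a=1+i\nu$ and $b=1+ic$. The parameter $c$ is called $c_2$ in Ref. [6], and $\langle\cdot\rangle$ is the ensemble average. Averaging Eq. (1) gives $\langle W\rangle=\eta e^{-i\nu t}$, and we take $\eta>0$. We write $a/b=R+iI$, that is,

$$I=\frac{\nu-c}{1+c^2},\qquad R=\frac{1+c\nu}{1+c^2}=1+cI .\tag{2}$$

With $W_k=z_ke^{-i\nu t}$ and the projection $\Pi u=u-\langle u\rangle$, Eq. (1) becomes

$$\dot z=b\,\Pi\left[(R+iI-|z|^2)z\right],\qquad\langle z\rangle=\eta .\tag{3}$$

Products are taken componentwise. Setting $z=\eta(1+w)$, so that $\langle w\rangle=0$, we obtain

$$w'=(a\eta^{-2}-2b)w-b\bar w-b\,\Pi n,\qquad n=w^2+2|w|^2+|w|^2w,\tag{4}$$

where the prime denotes the derivative with respect to $\eta^2t$.

Since $\eta$ is conserved, it counts as a parameter. We call a solution *stable* if all its eigenvalues, or all its nontrivial Floquet exponents, in the space $\langle w\rangle=0$ have negative real part. As usual [10,12], the linearization at a cluster solution splits into two parts. *Longitudinal* perturbations are constant on each cluster. *Transverse* perturbations are supported on one cluster and sum to zero, so they change no average to first order. They exist only for clusters with at least two members.

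## III. Modulated amplitude clusters in the full ensemble

Let $\varepsilon=\eta^{-2}-2$ and $\Delta=2(\nu-c)$. The eigenvalues of Eq. (4) at $w=0$ are $\varepsilon\pm i[(\Delta+\varepsilon\nu)^2-|b|^2]^{1/2}$. The Hopf line of Ref. [6] is therefore $\varepsilon=0$, $|\Delta|>|b|$, and it ends in Takens-Bogdanov points at $|\Delta|=|b|$. On this line we define

$$\Omega=\operatorname{sgn}(\Delta)\sqrt{\Delta^2-|b|^2},\quad m=\Delta+\Omega,\quad V=\frac{c-i}{m},\quad\kappa=|V|^2 .$$

Then $b=imV$, $1+\kappa=2\Delta/m$ and $1-\kappa=2\Omega/m>0$. The substitution $w=A+V\bar A$ gives

$$A'=i\Omega A-\frac{im}{1-\kappa}\,\Pi(Vn+\kappa\bar n).$$

Let $G_{jk}$ be the coefficient of $A^j\bar A^k$ in $Vn+\kappa\bar n$, and let $g_{jk}=-imG_{jk}/(1-\kappa)$. With $E=V+\kappa+\kappa\bar V$, expansion yields

$$\begin{aligned}G_{20}&=(1+\bar V)E, & G_{02}&=V(V^2+2\kappa+2V+\bar V),\\ G_{11}&=2(1+V)E, & G_{21}&=(1+2\kappa)V+\kappa(2+\kappa)\bar V .\end{aligned}\tag{5}$$

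We follow the standard normal form procedure [16], keeping track of $\Pi$. The quadratic terms are removed by

$$A=B+\frac1{i\Omega}\,\Pi\left(g_{20}B^2-g_{11}|B|^2-\tfrac13g_{02}\bar B^2\right).$$

The resonant cubic terms generated in this step are $-\beta\,\Pi(B\,\Pi|B|^2)-\gamma\,\Pi(\bar B\,\Pi B^2)$, where

$$\beta=\frac{2g_{20}g_{11}-|g_{11}|^2}{i\Omega},\qquad\gamma=-\frac{g_{20}g_{11}+\frac23|g_{02}|^2}{i\Omega}.$$

A further transformation removes the nonresonant cubic terms. All these transformations commute with permutations and extend smoothly to small $\varepsilon$. With $\alpha=g_{21}-\beta-\gamma$, the result is

$$B'=[\varepsilon+i\Omega(\varepsilon)]B+\alpha\,\Pi(|B|^2B)+\beta\langle|B|^2\rangle B+\gamma\langle B^2\rangle\bar B+O(|\varepsilon|\|B\|^3+\|B\|^4).\tag{6}$$

To evaluate the coefficients, we set

$$U=|b|^2+2c\Delta-2i\Omega,\qquad v=\tfrac13|b|^2\left[\Delta(1+9c^2)+c(5+9c^2)\right].$$

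One has $E=U/m^2$, $|1+V|^2=2(\Delta+c)/m$ and $|G_{02}|^2=6v/m^5$. Equation (5) then gives

$$\begin{aligned}im\Omega^3\gamma&=(\Delta+c)U^2-v,\\ im\Omega^3\alpha&=\Omega^2\left[c(2\Delta^2+|b|^2)-2i\Delta\Omega\right]+(\Delta+c)(U^2+2|U|^2)+v .\end{aligned}\tag{7}$$

The first term of the second line equals $im\Omega^3g_{21}$. Hence $\operatorname{Re}g_{21}=\operatorname{Re}(\alpha-\gamma)=-(1+\kappa)$. Stability will depend on only two real numbers,

$$\Lambda=-\frac{\operatorname{Re}\alpha}{1+\kappa}=\frac{\nu\,[1+(2\nu-c)^2]}{(\nu-c)\,[4(\nu-c)^2-1-c^2]},\qquad r_*=1-2\operatorname{Re}\frac\gamma\alpha .\tag{8}$$

For $\Lambda$ we used $\Delta\Omega^2+2(\Delta+c)(|b|^2+2c\Delta)=(\Delta+2c)[1+(\Delta+c)^2]$.

Now take two groups containing the fractions $p$ and $q=1-p$ of the ensemble, and let $r=p/q$. In their invariant plane, $B$ equals $qX$ on the first group and $-pX$ on the second. To cubic order,

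$$X'=[\varepsilon+i\Omega(\varepsilon)]X+\ell|X|^2X,\qquad\ell=\alpha(1-3pq)+(\beta+\gamma)pq .$$

The planar Hopf theorem gives one family of small periodic orbits, parametrized by their amplitude $\varrho$, with $\varepsilon=-\varrho^2\operatorname{Re}\ell+O(\varrho^3)$. These are the modulated amplitude clusters. Their longitudinal Floquet exponent is $2\varrho^2\operatorname{Re}\ell+O(\varrho^3)$, and

$$\operatorname{Re}\ell=-(1+\kappa)\,pq\left[1+\Lambda(r-1)^2/r\right].\tag{9}$$

We write a transverse perturbation of the first group as $\xi X/|X|$. Equation (6) gives

$$\xi'=\varrho^2q^2\left\{[\alpha(1+r-r^2)-\gamma r]\,\xi+(\alpha+\gamma r)\,\bar\xi\right\}+O(\varrho^3|\xi|).$$

The real-linear map in braces has

$$\operatorname{tr}=-2(1+\kappa)\,r\,[1-\Lambda(r-r^{-1})],\qquad\det=|\alpha|^2r(1+r)(2-r)(r_*-r).$$

The monodromy matrix is the identity plus $2\pi\varrho^2q^2/|\Omega|$ times this map, up to $O(\varrho^3)$. For small $\varrho$ the group therefore holds together if

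$$\Lambda(r-r^{-1})<1\qquad\text{and}\qquad(2-r)(r_*-r)>0 .\tag{10}$$

For the second group, $r$ is replaced by $1/r$. The two trace conditions together imply $\operatorname{Re}\ell<0$, since $(r-1)^2/r\le|r-r^{-1}|$. We have thus shown:

*A modulated amplitude cluster with at least two oscillators in each group is born stable, on the side $\eta<1/\sqrt2$, if Eq. (10) holds for both $r$ and $1/r$. It is born unstable if one of these inequalities is strictly reversed.*

If one group is a single oscillator, its two conditions are replaced by $\operatorname{Re}\ell<0$.

The criterion has three notable consequences. First, the examples of Ref. [6] have $c=-0.6$ and $\nu=0.1$ or $1.2$. They give $(\Lambda,r_*)\approx(0.39,6.3)$ and $(0.57,2.7)$. In both cases the fractions $1/3<p<2/3$ are born stable, and those outside $[1/3,2/3]$ are born unstable. The same bounds are familiar from stationary bifurcations with permutation symmetry [14].

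Second, the stable window can be entirely different. For $\nu=0$, Eqs. (7) and (8) reduce to $\Lambda=0$ and $r_*=(13-3c^2)/(1+c^2)$. If $1/3<c^2<13/3$, every ratio $r>\max(2,r_*,1/r_*)$ is born stable, however unbalanced. At $c^2=11/5$ this is true of every ratio other than $2$ and $1/2$.

Third, the window can be empty. If $r_*<1$, the larger group requires $r\ge2$, and a trace condition then fails for $|\Lambda|>2/3$. This happens near every Takens-Bogdanov point with $\nu\neq0$. There $\Omega\to0$ and $v\to(\Delta+c)U^2/3\ne0$, so that $r_*\to3/5$ and $|\Lambda|\to\infty$. It also happens for large $|\Delta|$ with $c\Delta>0$, where $r_*=1-4c/\Delta+O(\Delta^{-2})$ and $\Lambda\to1$. In both cases the equal-groups reduction predicts a stable solution, by Eq. (9) with $r=1$. In the ensemble, all branches with at least two oscillators per group are born unstable.

## IV. Amplitude clusters in the full ensemble

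We turn to the locked solutions, which are the fixed points of Eq. (3). In this section and the next we assume $\nu\ne c$, so that $I\neq0$.

At a fixed point, $F=(R+iI-|z_k|^2)z_k$ is independent of $k$, and $F\neq0$ because $\eta>0$. Each $s=|z_k|^2$ thus solves

$$P(s):=s\left[(s-R)^2+I^2\right]=|F|^2,\tag{11}$$

and it determines $z_k=F/(R+iI-s)$. Equation (11) is the classical response curve of an oscillator forced near a 1:1 resonance (see, e.g., Ref. [17]). It allows at most three clusters.

For a nonsynchronized solution, Eq. (11) has three positive roots $s_1\le s_2\le s_3$, not all equal. Their sum is $2R$, the sum of their pairwise products is $R^2+I^2$, and their product is $|F|^2$. From here on, $z_j$ denotes the position belonging to $s_j$, and $\{j,k,l\}=\{1,2,3\}$. These relations and $z_j-z_k=z_jz_k(s_j-s_k)/F$ imply

$$\begin{gathered}(s_j-s_k)^2=4Rs_l-3s_l^2-4I^2,\\ |z_j-z_k|^2=(s_j-s_k)^2/s_l,\qquad|z_j+z_k|^2=s_l+4I^2/s_l .\end{gathered}\tag{12}$$

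Summing the first identity over $l$ gives $2(R^2-3I^2)$, so $R>\sqrt3|I|$ is necessary. We define

$$D=\sqrt{R^2-3I^2},\qquad s_\pm=\tfrac13(2R\pm D),\qquad S_\pm=\tfrac23(R\pm D).\tag{13}$$

The $s_\pm$ are the critical points of $P$, and $\eta^2=s_\pm$ are the pitchfork lines of Ref. [6]. As $s_2$ increases from $s_-$ to $s_+$, the root $s_1$ decreases from $s_-$ to $S_->0$, and $s_3$ decreases from $S_+$ to $s_+$.

If $N_j=p_jN$ oscillators sit at $z_j$, the variance identity gives

$$\eta^2=\sum_jp_js_j-\sum_{j<k}p_jp_k\frac{(s_j-s_k)^2}{s_l}.\tag{14}$$

Conversely, any $s_2\in[s_-,s_+]$ and any occupation numbers with a positive right-hand side define a locked solution, once the phase of $F$ is chosen to make $\langle z\rangle$ positive. All nonsynchronized locked solutions are obtained in this way.

Transverse perturbations of cluster $j$ evolve under the real-linear map $J_j\xi=b[(R+iI-2s_j)\xi-z_j^2\bar\xi]$. Its characteristic polynomial is

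$$d_j(\lambda)=\lambda^2+(4s_j-2)\lambda+|b|^2(s_j-s_k)(s_j-s_l).\tag{15}$$

A stable cluster with two or more members must therefore sit at a simple outer root larger than $1/2$. The middle root can hold at most one oscillator, as in chains of bistable springs of prescribed total length [18]. From Eq. (12) we also obtain

$$\det(J_j-J_k)=|b|^2\left[4(s_j-s_k)^2-|z_j^2-z_k^2|^2\right]=|b|^2(s_j-s_k)^2h_l,\qquad h_l=3-\frac{4I^2}{s_l^2}.\tag{16}$$

Longitudinal perturbations obey $\dot\xi_j=J_j\xi_j-\sum_kp_kJ_k\xi_k$. By Sylvester's determinant identity, this system has the characteristic polynomial

$$\lambda^2\,\Big(\prod_jd_j\Big)\det\sum_jp_j(\lambda-J_j)^{-1},$$

where $j$ runs over the occupied roots. The factor $\lambda^2$ belongs to the conserved mean and is dropped. For $2\times2$ matrices the adjugate is linear and preserves the determinant. The determinant is a quadratic form, so

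$$\det\sum_jc_jX_j=\Big(\sum_jc_j\Big)\sum_jc_j\det X_j-\sum_{j<k}c_jc_k\det(X_j-X_k).$$

With $c_j=p_j/d_j$ and $X_j=\lambda-J_j$, the longitudinal polynomial becomes

$$\chi=\Big(\prod_jd_j\Big)\left[\sum_j\frac{p_j}{d_j}-|b|^2\sum_{j<k}\frac{p_jp_k(s_j-s_k)^2h_l}{d_jd_k}\right].\tag{17}$$

Equations (15) and (17) give the complete spectrum of every locked cluster solution.

Let $x=(s_2-s_1)/(s_3-s_1)$ and $y=1-x$. For two clusters at $s_1$ and $s_3$, the polynomial $\chi$ is quadratic. Its linear coefficient is positive when $s_1>1/2$, and its constant term is $|b|^2(s_3-s_1)^2(p_3x+p_1y-p_1p_3h_2)$. We conclude:

*An amplitude cluster solution with at least two oscillators in each of its two groups is stable if and only if the unoccupied root lies strictly between the occupied ones and*

$$s_1>\frac12,\qquad\frac x{p_1}+\frac y{p_3}>3-\frac{4I^2}{s_2^2}.\tag{18}$$

For equal groups the second inequality reads $s_2<2|I|$, and Eq. (12) gives $s_2=2\eta^2-2\sqrt{\eta^4-I^2}$. This is solution (2) of Ref. [6]. The requirements $s_-<s_2<s_+$ and $s_1>1/2$ are invisible in the reduction. They hold in the example of Ref. [6], $(c,\nu,\eta)=(-0.6,-1.5,0.9)$, where $(s_1,s_-,s_2,s_+)\approx(0.645,0.665,0.686,1.198)$.

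Since $s_1\le s_-$, Eq. (18) requires $s_->1/2$. Conversely, if $s_->1/2$, it is satisfied for any $p_3\le1/3$ and $s_2$ slightly above $s_-$. Now $s_->1/2$ is equivalent to $R>3/4$ together with $P'(1/2)=(1+c^2)I^2-1/4>0$. Hence:

*For each $N\ge6$, stable amplitude clusters with at least two oscillators per group exist for some $\eta$ if and only if*

$$1+c\nu>\sqrt3\,|\nu-c|,\qquad4(1+c\nu)>3(1+c^2),\qquad4(\nu-c)^2>1+c^2 .\tag{19}$$

The last inequality excludes all frequencies between the two Takens-Bogdanov points, and with them the center of the Arnold tongue. For $c=-0.6$, the tongue of Ref. [6] extends over approximately $-1.80<\nu<-0.02$. Equation (19) leaves only $-1.80<\nu<-1.18$.

Where Eq. (19) holds, we may also take $s_2$ close to $s_-$ and then $p_1$ small. By Eqs. (14) and (18), large ensembles thus have stable amplitude clusters with $\eta^2$ arbitrarily close to $S_+$. These lie beyond the pitchfork line $\eta^2=s_+$ and coexist with stable synchrony.

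## V. Locked solutions with three clusters

A stable locked solution with three clusters must have $N_2=1$. We measure $\lambda$ in units of $L=|b|(s_3-s_1)$ and put $\tau_j=(4s_j-2)/L$, so that $\tau_2=y\tau_1+x\tau_3$. In these units,

$$d_1=\lambda^2+\tau_1\lambda+x,\qquad d_2=\lambda^2+\tau_2\lambda-xy,\qquad d_3=\lambda^2+\tau_3\lambda+y,$$

and Eq. (17) reads

$$\begin{aligned}N^2\chi&=N(N_1d_2d_3+d_1d_3+N_3d_1d_2)-N_3y^2h_1d_1-N_1N_3h_2d_2-N_1x^2h_3d_3\\&=:N^2\lambda^4+a_3\lambda^3+a_2\lambda^2+a_1\lambda+a_0 .\end{aligned}\tag{20}$$

By the Routh-Hurwitz criterion, longitudinal stability is equivalent to

$$a_0,a_1,a_2,a_3>0,\qquad\frac{a_1}{a_3}\left(a_2-N^2\frac{a_1}{a_3}\right)>a_0 .\tag{21}$$

We first show that this fails in large ensembles. Write $h_1=h_2-xK_1$ and $h_3=h_2+yK_3$, with $K_1,K_3>0$. Because $s_1s_2=(s_3-R)^2+I^2\ge I^2$ and $(s_1+s_2)s_3\le R^2$, we have

$$K_1=\frac{4I^2(s_1+s_2)(s_3-s_1)}{(s_1s_2)^2}\le K:=\frac{4R^2}{I^2}.$$

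Let $T=N_1N_3-N_3y-N_1x$. Expanding Eq. (20) gives $a_0=xyC_0$ and $a_1=y\tau_1C_1+x\tau_3C_3$, where

$$\begin{aligned}C_0&=-N(N_1y+N_3x-1)+Th_2+xy(N_3K_1-N_1K_3),\\C_1&=N(N_1y+1)-N_3(N_1+y)h_2+xyN_3K_1,\\C_3&=N(N_3x+1)-N_1(N_3+x)h_2-xyN_1K_3 .\end{aligned}$$

Assume $N\ge(K+3)^2$, and recall that $h_2<3$. If $N_1=1$, then $C_0<x[(N-2)K-(N-3)^2]<0$. If $N_3=1$, then $C_0<y[K-(N-3)^2]<0$. Both cases are unstable.

In the remaining case $N_1,N_3\ge2$, we have $T>0$, and transverse stability requires $\tau_1,\tau_3>0$. We eliminate $h_2$ and discard the terms containing $K_3$, which are negative:

$$\begin{aligned}TC_1+N_3(N_1+y)C_0&\le-Nx\left[N_1(N_3-1)^2+y(N_1-N_3)^2\right]+xyK_1N_1N_3(2N_3-x),\\TC_3+N_1(N_3+x)C_0&\le-Ny\left[N_3(N_1-1)^2+x(N_1-N_3)^2\right]+xyK_1N_1N_3(N_3+x).\end{aligned}$$

Since $N=N_1+N_3+1$,

$$\frac{N_3(N_1-1)^2+(N_1-N_3)^2}{N_1N_3}=N_1+\frac N{N_1}-5+\frac{N_1}{N_3}>2\sqrt N-5,$$

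and the same holds with the indices 1 and 3 exchanged. Both right-hand sides above are thus smaller than $xyNN_1N_3(2K+5-2\sqrt N)$, which is negative. So $a_0>0$ forces $C_1,C_3<0$ and hence $a_1<0$. Therefore:

*No locked solution with three clusters is stable if*

$$N\ge\left[3+\frac{4(1+c\nu)^2}{(\nu-c)^2}\right]^2 .\tag{22}$$

Such a bound must depend on the parameters. To see this, fix $N\ge4$ and take $(N_1,N_2,N_3)=(1,1,N-2)$. Let $I\to0^+$ with $c=(N-1)/I$, so that $R=N$. Choose $|F|^2=RI^2(1+\mu^2)$ with fixed $\mu>0$. Then

$$s_1=I^2(1+\mu^2)/R+O(I^4),\qquad s_{2,3}=R\mp\mu I+O(I^2).$$

It follows that $y\to0$, $h_2,h_3\to3$ and $y^2h_1\to-\theta$, where $\theta=16\mu^2/(1+\mu^2)^2$. Moreover, $|b|\tau_1\to-2/N$ and $|b|\tau_{2,3}\to4-2/N$. With $M=(N-1)(N-3)$, Eq. (20) gives

$$\begin{aligned}a_0&\to(N-2)\theta, & |b|a_1&\to(4-2/N)M-2(N-2)\theta/N,\\a_2&\to M+(N-2)\theta, & |b|a_3&\to4N^2 .\end{aligned}$$

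For small $\theta>0$ all four limits are positive. In the last inequality of Eq. (21), the left side tends to $(2N-1)M^2/(4N^4)+O(\theta)$, while the right side is $O(\theta)$. So Eq. (21) holds if we choose first $\mu$ and then $I$ small enough.

The large cluster sits at the simple root $s_3>1/2$ and is transversely stable. The mean field does not vanish, because $N\eta\ge(N-3)\sqrt R-o(1)$. As hyperbolic fixed points persist under small changes of the parameters, we find:

*For every $N\ge4$, a stable locked solution with three clusters exists on an open set of parameters $(c,\nu,\eta)$.*

Finally, suppose that $s_-<1/2$. For large $N$, the only nonsynchronized locked solutions that we have not excluded consist of $N-1$ oscillators at $s_3$ and one at $s_j$. The linear coefficient of $\chi$ is positive only if $(N-1)s_j+s_3>N/2$. For large $N$ this forces $j=2$ and keeps $x$ bounded away from zero. But $h_1$ is bounded, so

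$$N\chi(0)=y\,[1-(N-1)x-(1-N^{-1})yh_1]$$

is then negative. Thus, *for $s_-<1/2$ and sufficiently large $N$, synchrony is the only locked solution that can be stable.*

## VI. Outer boundaries of the bifurcation diagram

It remains to find the range of $\eta$ in which clusters can exist at all. We write Eq. (3) as

$$w'=-be,\qquad e=\Pi\left[|1+w|^2(1+w)\right]-\zeta w,\qquad\zeta=(R+iI)/\eta^2,$$

and use the scalar product $u_1\cdot u_2=\operatorname{Re}(\bar u_1u_2)$. For $w\ne0$, let $Z=(|1+w|^2-1)/\bar w$, which is a real multiple of $w$. Multiplying out shows that

$$|1+w|^2(1+w)-1=(1+|Z|^2-Z)\,w .$$

Let $\omega=\frac12-i\sigma$ with $\sigma$ real. Then $\operatorname{Re}[2\bar\omega(1+|Z|^2-Z)]=|Z-\omega|^2+\frac34-\sigma^2$. Since $\langle w\rangle=0$, every configuration of the ensemble satisfies

$$2\langle\omega w\cdot e\rangle=\left\langle|w|^2|Z-\omega|^2\right\rangle+\delta\left\langle|w|^2\right\rangle,\qquad\delta=\frac34-\sigma^2-\frac{R-2\sigma I}{\eta^2}.\tag{23}$$

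Oscillators with $w_k=0$ contribute zero.

We first apply this to a locked solution, where $e=0$. The choice $\sigma=I/\eta^2$ gives

$$4\eta^4\delta=3\eta^4-4R\eta^2+4I^2=3(\eta^2-S_-)(\eta^2-S_+).\tag{24}$$

If $\delta>0$, Eq. (23) forces $w=0$. If $\delta=0$, every nonzero $w_k$ has $Z=\omega$. It is then of the form $\varrho\,\omega/|\omega|$ with $\varrho+1/|\omega|=|\omega|$. All nonzero $w_k$ therefore coincide, and $\langle w\rangle=0$ again forces $w=0$.

Conversely, let $I\neq0$, $R>\sqrt3|I|$ and $S_-<\eta^2<S_+$. The root triples of Eq. (11) are

$$s^{(n)}(\psi)=\tfrac23\left[R+D\cos(\psi+2\pi n/3)\right],\qquad n=0,1,2 .$$

The function $s^{(0)}-\eta^2$ changes sign at some $\psi_0$, and at least one other root differs from $s^{(0)}$ there. We place one oscillator on that root and the others on $s^{(0)}$. As $N\to\infty$, the right-hand side of Eq. (14) tends uniformly to $s^{(0)}(\psi)$. For large $N$ it thus takes the value $\eta^2$ near $\psi_0$. We conclude:

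*For $\nu\neq c$, nonsynchronized locked solutions exist for some $N$ if and only if $R>\sqrt3|I|$ and $S_-<\eta^2<S_+$. They then exist for all sufficiently large $N$.*

Near $\nu=c$, the lower edge of this tongue is $\eta\simeq|I|$. The tongue of the equal-groups reduction begins only at $\eta=\sqrt{|I|}$.

Equation (23) also controls time-dependent solutions. For real $\mu_1>0$ and $\mu_2$, consider the real-linear map

$$\mathcal Mw=\zeta w-2\mu_1b\omega w+2\mu_2\,\omega\operatorname{Im}(\bar\omega w).$$

Such a map is symmetric exactly when its coefficient of $w$ is real. Since $2\omega\operatorname{Im}(\bar\omega w)=-i|\omega|^2w+i\omega^2\bar w$, we achieve this by choosing

$$\mu_2|\omega|^2=I/\eta^2+\mu_1(2\sigma-c).\tag{25}$$

The function

$$H=\tfrac14\left\langle|1+w|^4\right\rangle-\tfrac12\langle w\cdot\mathcal Mw\rangle\tag{26}$$

then satisfies

$$\begin{aligned}H'&=-\langle(e+\zeta w-\mathcal Mw)\cdot be\rangle\\&=-\langle|e|^2\rangle+2\mu_2\left\langle\operatorname{Im}(\bar\omega w)\,\bar b\omega\cdot e\right\rangle-2\mu_1|b|^2\langle\omega w\cdot e\rangle\\&\le|b|^2(\mu_2^2|\omega|^2-\mu_1)\left\langle[\operatorname{Im}(\bar\omega w)]^2\right\rangle-\mu_1|b|^2\delta\left\langle|w|^2\right\rangle .\end{aligned}\tag{27}$$

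In the last step we completed the square in $e$ and inserted Eq. (23). We also used $|w||Z-\omega|\ge|\operatorname{Im}(\bar\omega w)|$, which holds because $Z\bar w$ is real.

By Eq. (25), the first term in the last line is nonpositive if

$$\left[I/\eta^2+\mu_1(2\sigma-c)\right]^2\le\mu_1|\omega|^2 .$$

This can be arranged whenever $4I(2\sigma-c)\le\eta^2|\omega|^2$. If $I(2\sigma-c)\ne0$, take $\mu_1=|I|/(\eta^2|2\sigma-c|)$. Otherwise take $\mu_1$ large for $2\sigma=c$, and small for $I=0$.

If in addition $\delta>0$, then $H'<0$ for all $w\neq0$. The sublevel sets of $H$ are compact because of its quartic term. LaSalle's invariance principle now yields:

*If some real $\sigma$ satisfies*

$$4(R-2\sigma I)<(3-4\sigma^2)\eta^2\qquad\text{and}\qquad16I(2\sigma-c)\le(1+4\sigma^2)\eta^2,\tag{28}$$

*then, for every $N$, all solutions with mean-field amplitude $\eta$ converge to synchrony.*

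Two choices of $\sigma$ make this criterion sharp. First let $\nu\neq c$, $R>\sqrt3|I|$ and $\sigma=I/\eta^2$. By Eq. (24), the first inequality holds for $\eta^2>S_+$. The second becomes $\eta^4+16cI\eta^2\ge28I^2$. If it holds at $\eta^2=S_+$, it holds for all larger $\eta$. Using $cI=R-1$ and $4I^2=4RS_+-3S_+^2$, the condition at $S_+$ reduces to

$$2R+11D\ge12 .\tag{29}$$

Locked clusters exist arbitrarily close below $S_+$. Hence:

*Under condition (29), the exact threshold above which ensembles of all sizes synchronize from all initial conditions is*

$$\eta^2=S_+=\frac{2}{3(1+c^2)}\left[1+c\nu+\sqrt{(1+c\nu)^2-3(\nu-c)^2}\right].\tag{30}$$

For $c=-0.6$, condition (29) covers $-1.45\le\nu\le-0.46$. For $|c|\ge\sqrt3$ it covers the whole half-line $c(\nu-c)>0$, where $R>1$ and $D>1$.

Second, for $\sigma=c/2$ the frequency drops out of Eq. (28), and we obtain:

*If $c^2<3$ and $\eta^2>4/(3-c^2)$, synchrony is globally attracting for all $\nu$ and all $N$.*

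This constant cannot be lowered, because $S_+\to4/(3-c^2)$ as $I\to2c/(3-c^2)$.

## VII. Conclusions

We have extended the two-cluster analysis of Ref. [6] to arbitrary group sizes and to the full phase space of the ensemble. The stable modulated amplitude clusters at onset are selected by Eq. (10), and the stable amplitude clusters by Eq. (18). Locked solutions with three clusters can be stable, but not in ensembles as large as Eq. (22).

These results also explain why Schmidt and Krischer found the bifurcations of a 2:1 resonance together with 1:1 locking. The 2:1 structure comes from the exchange symmetry of two equal groups. The ensemble as a whole is governed by the 1:1 response curve (11), and its tongue opens linearly in $\eta$. In large ensembles, stable locked clusters require the lower branch of this curve to reach $|z|^2=1/2$. This is why they are absent from the center of the tongue.

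Several questions remain open. The criterion for modulated clusters applies in a neighborhood of the Hopf line that may depend on the group sizes, and it does not decide cases of equality in Eq. (10). We do not claim that the bound (22) is optimal. Outside the range (29), Eq. (28) is sufficient for global synchronization, but we have not determined the exact threshold.
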